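\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[font=small]{caption}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bg}{\boldsymbol{g}}
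\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\vt}{\boldsymbol{\theta}}
\newcommand{\hq}{\hat{\bq}}
\newcommand{\hQ}{\hat{\bQ}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Exact Conditions for Existence and Uniqueness in\\ Networked Cournot Competition with a Market Maker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Cournot markets joined by a transport network whose operator, the market maker, maximizes a weighted sum of consumer, producer and merchandising surplus. Cai, Bose and Wierman gave conditions on the weights that suffice for a Nash equilibrium to exist and to be unique. We find the necessary and sufficient conditions, separately for each network. With linear demands, the answer covers all weights and all polyhedral networks, bounded or not. The uniqueness threshold is an eigenvalue that depends on the network and can be strictly below the earlier constant. On unbounded networks a second, smaller threshold governs existence. We then allow concave demands on bounded networks and again determine exactly which weights guarantee existence and which guarantee uniqueness. Social welfare maximization guarantees both, while the other standard objectives guarantee neither. These guarantees concern all economies in a class. For a single economy, we show that deciding existence or uniqueness is coNP-hard.
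\end{abstract}

\section{Introduction}

In many markets, producers do not deliver their own goods. A central operator buys at some locations and sells at others, within the limits of a physical network. Wholesale electricity is the standard example. The operator's objective is chosen by a regulator, and that choice determines the game that the producers play.

\subsection*{Market makers and well-posed designs}

Before two objectives can be compared, each must lead to a definite outcome. An objective is also chosen once and then used while demand levels and fuel prices change. The relevant question is therefore which objectives guarantee an equilibrium, or a unique one, on a given network whatever those levels are.

Cai, Bose and Wierman \cite{CBW} let the market maker put weights $\theta_C,\theta_P,\theta_M\geq 0$ on consumer, producer and merchandising surplus. Their main result \cite[Theorem 2]{CBW} is expressed through
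\begin{equation}\label{eq:as}
a:=2\theta_M-\theta_C,\qquad s:=\theta_M+\theta_P-\theta_C,
\end{equation}
and a constant $\gamma<1$ built from the demand slopes and the cost curvatures. For linear demands and a compact network, they prove existence when $a\geq0$ or $s>0$, and uniqueness when $a>\gamma s>0$. They solve a two-market example completely and leave tightness in general open.

\subsection*{Contributions of this paper.}

\emph{We replace these sufficient conditions by exact ones.} Table~\ref{tbl:summary} gives the comparison.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Guaranteed property & Sufficient \cite{CBW} & Necessary and sufficient\\
\hline\hline
Existence, compact network & $a\geq0$ or $s>0$ & $a\geq0$ or $s\geq0$\\
Equilibria maximize the potential ($s>0$) & $a\geq\gamma s$ & $a\geq\gamma_* s$\\
Uniqueness & $a>\gamma s>0$ & $a>\gamma_*\max\{s,0\}$ \ $^\dagger$\\
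Existence, unbounded polyhedral network & $a>\gamma s>0$ & $a\geq0$ and $a>\gamma_\infty s$ \ $^\ddagger$\\
\hline
Existence, concave demands & -- & $\theta_P\geq\theta_M\geq\theta_C$\\
Uniqueness, concave demands & -- & Theorem~\ref{thm:concave}(b)\\
\hline
\end{tabular}
\caption{The constants satisfy $\gamma_\infty<\gamma_*\leq\gamma$. $^\dagger$The design $(1,1,0)$ is exceptional and is settled after Theorem~\ref{thm:main}. $^\ddagger$The designs with $a=0<s$ are added when the network's recession cone is a subspace.}
\label{tbl:summary}
\end{table}

First, we settle the setting of \cite{CBW} (Theorem~\ref{thm:main}). Uniqueness extends to $s\leq0$, and $\gamma$ is replaced by a network-dependent constant $\gamma_*$. Outside the resulting regions the property fails on \emph{every} network for some choice of demand and cost intercepts.

Second, we remove compactness and find the exact existence region for every unbounded polyhedral network (Theorem~\ref{thm:unbounded}).

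Third, we remove linearity of demand and find the exact regions for concave demands (Theorem~\ref{thm:concave}). In particular, a welfare-maximizing market maker always induces a unique equilibrium.

We also show that the questions are computationally hard for a single economy (Proposition~\ref{prop:hard}), and that Theorem~\ref{thm:main} extends to firms that sell in several markets (Proposition~\ref{prop:multi}).

\subsection*{Related literature.}

The closest work is \cite{CBW}, from which we take the model and the potential function. Its precursor \cite{BCLW} treats three particular objectives in a variant with coupled constraints, and gives a two-market example with no equilibrium under consumer surplus maximization. Como, Fagnani, Massai and Vanelli \cite{CFMV} allow firms to sell in several markets. They prove existence when the demands and the operator's objective are concave. They prove essential uniqueness when demands are affine and the objective is social welfare. We obtain uniqueness for all admissible objectives with affine demands and multi-market firms, and for nonlinear demands with single-market firms, together with converses. Networked Cournot competition without a market maker is studied in \cite{ABHMS,BEI}, and its computational complexity in \cite{HM}.

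Several of our tools are classical. We solve each market by expressing outputs as functions of total consumption, as in \cite{SY}, and we use the Cournot potential of \cite{Slade,MS}. Our reduced objective is similar in spirit to the pseudo-potentials of \cite{DHZ}. The converse in Theorem~\ref{thm:unbounded} is an analogue of Gowda's theorem that a symmetric copositive matrix is a $Q$-matrix only if it is strictly copositive \cite{Gowda}. Its last step is a least-norm argument of the kind used in \cite{BO}. The hardness proof builds on the standard link between \textsc{Partition} and norm maximization \cite{MaS}.

\section{Model}\label{sec:model}

We use the model of \cite{CBW}. There is a finite set $\Mcal$ of markets. Market $m$ is served by a set $\Fcal(m)$ of $n_m\geq1$ firms, and each firm serves one market. Firm $f$ produces $q_f\geq0$ at cost $c_f(q_f)$, where $c_f$ is nondecreasing, convex and twice continuously differentiable, with $c_f(0)=0$. Write $Q_m:=\sum_{f\in\Fcal(m)}q_f$.

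The market maker delivers $r_m\in\Rset$ to market $m$. It chooses $\br$ from the \emph{network}
\[
\Pcal':=\{\br\in\Pcal:\bone^\top\br=0\},
\]
where $\Pcal$ is closed and convex. We assume that $\Pcal'$ has at least two points, and let $\Lcal:=\operatorname{span}(\Pcal'-\Pcal')$ be its space of directions. Consumption in market $m$ is $d_m:=r_m+Q_m$ and the price is $p_m(d_m)$. As in \cite{CBW}, neither is restricted in sign. Except in Theorem~\ref{thm:concave}, demands are linear: $p_m(d)=\alpha_m-\beta_md$ with $\alpha_m,\beta_m>0$.

A firm $f\in\Fcal(m)$ earns $\pi_f:=q_fp_m(d_m)-c_f(q_f)$. For a \emph{design} $\vt=(\theta_C,\theta_P,\theta_M)\in\Rset^3_+\setminus\{\bzero\}$, the market maker earns
\begin{equation}\label{eq:Pi}
\Pi(\bq,\br):=\sum_{m}\Big[\theta_C\Big(\int_0^{d_m}\!p_m-d_mp_m(d_m)\Big)+\theta_P\sum_{f\in\Fcal(m)}\pi_f+\theta_M\,r_mp_m(d_m)\Big].
\end{equation}
The standard designs are social welfare $(1,1,1)$, residual social welfare $(1,0,1)$, consumer surplus $(1,0,0)$ and merchandising surplus $(0,0,1)$.

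We use the inner product $\ip{\bx}{\by}:=\sum_m\beta_mx_my_m$, and take norms, gradients and orthogonality with respect to it. Products of vectors, and the positive and negative parts $\bx^\pm\geq\bzero$, are coordinatewise. With $\ell_m:=\theta_M\alpha_m/\beta_m$ and $a,s$ from \eqref{eq:as}, expanding \eqref{eq:Pi} gives
\begin{equation}\label{eq:PiLin}
\Pi(\bq,\br)=\Pi(\bq,\bzero)+\ip{\bl-s\bQ}{\br}-\frac a2\|\br\|^2 .
\end{equation}

\textbf{The class of economies:} Fix the slopes $\beta_m>0$ and curvature bounds $\mu_f\geq0$. Let $\Ecal$ be the class of all economies with these slopes, arbitrary intercepts $\alpha_m>0$, and arbitrary costs with $c_f''\geq\mu_f$. Put
\begin{equation}\label{eq:gamma}
\gamma_m:=1-\Big(1+\sum_{f\in\Fcal(m)}\frac{\beta_m}{\beta_m+\mu_f}\Big)^{-1}\in(0,1),\qquad \bgam:=(\gamma_m)_{m\in\Mcal}.
\end{equation}
When $\mu_f=\inf c_f''$, the constant of \cite{CBW} is $\gamma=\max_m\gamma_m$. Thus $\Ecal$ fixes exactly the data on which their conditions depend.

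\textbf{Equilibrium definition:} All players move simultaneously. An \emph{equilibrium} is a pure Nash equilibrium: a pair $(\bq,\br)$ in which each $q_f$ maximizes $\pi_f$ over $\Rset_+$ and $\br$ maximizes $\Pi$ over $\Pcal'$, given the other actions.

\section{Characterizing the Nash Equilibria}\label{sec:char}

We first reduce the game to a problem in $\br$ alone, and then state the exact conditions. All proofs are in Section~\ref{sec:proofs}.

\subsection{Existence and uniqueness}

For fixed $\br$ the firms have a unique equilibrium $\hq(\br)$, with market totals $\hQ(\br)$ (Lemma~\ref{lem:response}). It maximizes the Cournot potential
\[
\Phi(\bq,\br):=\sum_m\Big[(\alpha_m-\beta_mr_m)Q_m-\frac{\beta_m}{2}Q_m^2-\sum_{f\in\Fcal(m)}\Big(\frac{\beta_m}{2}q_f^2+c_f(q_f)\Big)\Big].
\]
For $s>0$, it is shown in \cite{CBW} that $\hat\Pi(\bq,\br):=s\Phi(\bq,\br)+\ip{\bl}{\br}-\frac a2\|\br\|^2$ is a weighted potential for the whole game. For either sign of $s$, define the \emph{reduced objective}
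\[
W(\br):=\hat\Pi(\hq(\br),\br),\qquad\text{with gradient}\qquad \bG(\br)=\bl-a\br-s\hQ(\br).
\]
Call $\br\in\Pcal'$ \emph{stationary} if $\ip{\bG(\br)}{\bx-\br}\leq0$ for all $\bx\in\Pcal'$. We say that $\br$ is an equilibrium when $(\hq(\br),\br)$ is one. Every equilibrium has this form.

\begin{theorem}\label{thm:reduction}
The following hold in every economy.
\begin{enumerate}[(a)]
\item Every equilibrium $\br$ is stationary. If $a\geq0$, every stationary point is an equilibrium.
\item If $s\geq0$, every maximizer of $W$ over $\Pcal'$ is an equilibrium. If $s>0$, the maximizers of $\hat\Pi$ are exactly the pairs $(\hq(\br),\br)$ in which $\br$ maximizes $W$.
\end{enumerate}
\end{theorem}

Only the curvature of $W$ along $\Lcal$ matters. This leads to the constant
\begin{equation}\label{eq:gammastar}
\gamma_*:=\max_{\bv\in\Lcal\setminus\{\bzero\}}\frac{\sum_m\beta_m\gamma_mv_m^2}{\sum_m\beta_mv_m^2}\in(0,\gamma],
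\end{equation}
and to our main result.

\begin{theorem}\label{thm:main}
Fix any compact network $\Pcal'$, any class $\Ecal$, and a design $\vt$.
\begin{enumerate}[(a)]
\item Every economy in $\Ecal$ has an equilibrium if and only if $a\geq0$ or $s\geq0$.
\item Let $s>0$. The equilibria coincide with the maximizers of $\hat\Pi$ in every economy in $\Ecal$ if and only if $a\geq\gamma_*s$.
\item Let $\vt$ not be a multiple of $(1,1,0)$. Every economy in $\Ecal$ has exactly one equilibrium if and only if $a>\gamma_*\max\{s,0\}$.
\end{enumerate}
Whenever a condition fails, there is a counterexample with quadratic costs and $c_f''\equiv\mu_f$.
\end{theorem}

The excluded design is a real exception. For $\vt=(1,1,0)$, equation \eqref{eq:PiLin} shows that the equilibria are the points of $\Pcal'$ of largest norm, whatever the economy. The equilibrium is unique exactly when there is only one such point.

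Part (c) covers residual social welfare, where $a=1$ and $s=0$, and which lies outside the uniqueness region of \cite{CBW}. Part (a) shows that consumer surplus maximization, where $a=s=-1$, can fail to have an equilibrium on every network. The counterexamples for $a<0$ make the market maker seek the point of $\Pcal'$ farthest from the center of its smallest enclosing ball.

\subsection{Unbounded networks}

If $\Pcal'$ is unbounded, let $\Kcal$ be its recession cone. Far along a direction $\bv\in\Kcal$, the firms in importing markets shut down and only the exporting markets respond. Accordingly, define
\begin{equation}\label{eq:gammainf}
\gamma_\infty:=\max_{\bv\in\Kcal\setminus\{\bzero\}}\frac{\sum_m\beta_m\gamma_m(v_m^-)^2}{\sum_m\beta_mv_m^2}.
\end{equation}
Each such $\bv$ has coordinates of both signs, so $0<\gamma_\infty<\gamma_*$.

\begin{theorem}\label{thm:unbounded}
Fix an unbounded network $\Pcal'$, a class $\Ecal$, and a design $\vt$.
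\begin{enumerate}[(a)]
\item Let $\Pcal'$ be a polyhedron. Every economy in $\Ecal$ has an equilibrium if and only if either
\begin{enumerate}[(i)]
\item $a\geq0$ and $a>\gamma_\infty s$, or
\item $a=0<s$ and $\Kcal$ is a linear subspace.
\end{enumerate}
\item Every economy in $\Ecal$ has exactly one equilibrium if and only if $a>\gamma_*\max\{s,0\}$.
\end{enumerate}
\end{theorem}

In case (i) an equilibrium is found by maximizing $W$. In case (ii) it is found by \emph{minimizing} $W$ along $\Kcal$, which makes the market maker indifferent in those directions.

\subsection{Example with trade in all directions}

The constants are explicit when the network allows some trade between every pair of markets. Label the markets so that $\gamma_1\geq\gamma_2\geq\cdots$.

\begin{proposition}\label{prop:formulas}
Suppose $\Lcal=\{\bv:\bone^\top\bv=0\}$. If $\gamma_1=\gamma_2$, then $\gamma_*=\gamma$. Otherwise $\gamma_*$ is the unique $t\in(\gamma_2,\gamma_1)$ with
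\[
\sum_m\frac{1}{\beta_m(t-\gamma_m)}=0 .
\]
If $\Pcal=\Rset^{|\Mcal|}$, then $\gamma_\infty=\max_m\gamma_m(1-\sigma_m)$, where $\sigma_m:=\beta_m^{-1}/\sum_k\beta_k^{-1}$.
\end{proposition}

On these networks, the constant of \cite{CBW} is therefore optimal precisely when two markets attain it. For two markets, $\gamma_*=(\beta_1\gamma_1+\beta_2\gamma_2)/(\beta_1+\beta_2)$. With equal slopes, $\mu_f=0$, nine firms in one market and one in the other, we get $\gamma=0.9$ and $\gamma_*=0.7$. If the line has no capacity limit, then $\gamma_\infty=0.45$.

\subsection{Individual economies}

Theorems~\ref{thm:main} and~\ref{thm:unbounded} quantify over a class. One might hope for an efficient test that applies to a single economy outside the guaranteed regions. The next result rules out a general test unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{prop:hard}
Fix a rational design $\vt$ and an integer $k\geq1$. Consider instances with rational data, a network that is a polytope given by inequalities, and $k$ firms with linear costs in each market.
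\begin{enumerate}[(a)]
\item If $a<0$ and $s<0$, deciding whether an equilibrium exists is coNP-hard.
\item If $s>0$ and $a<\frac{k}{k+1}s$, deciding whether the equilibrium is unique is coNP-hard.
\end{enumerate}
\end{proposition}

The threshold in (b) is sharp. Here $\gamma_*=\frac{k}{k+1}$, so uniqueness is automatic when $a>\frac{k}{k+1}s>0$.

\section{More General Economies}\label{sec:general}

\subsection{Concave demands}

Call an economy \emph{concave} if its costs are as in Section~\ref{sec:model} and each $p_m:\Rset\to\Rset$ is twice continuously differentiable and concave, with $p_m'<0$ and $p_m(0)>0$. We extend demand to negative consumption along its tangent, so $p_m$ is affine on $(-\infty,0]$. Let $\Tcal$ be the set of markets $m$ for which $r_m$ is not constant on $\Pcal'$, and put
\[
h_m:=2\theta_M-\theta_C-n_m(\theta_P-\theta_M).
\]

\begin{theorem}\label{thm:concave}
Fix the numbers $n_m$ and a compact network $\Pcal'$ that contains $\bzero$ in its relative interior.
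\begin{enumerate}[(a)]
\item Every concave economy has an equilibrium if and only if $\theta_P\geq\theta_M\geq\theta_C$.
\item Every concave economy has exactly one equilibrium if and only if $\theta_P\geq\theta_M\geq\theta_C$, $h_m\geq0$ for all $m\in\Tcal$, and no nonzero $\bv\in\Lcal$ is supported on $\{m:h_m=0\}$.
\end{enumerate}
The conditions are sufficient on every compact network.
\end{theorem}

The hypothesis on $\bzero$ holds for the usual flow and linearized power flow networks when all lines have positive capacity in both directions. Social welfare has $h_m=1$, so it yields a unique equilibrium for all concave demands and any number of firms. The other three standard designs violate the condition in (a). Residual social welfare and merchandising surplus thus guarantee uniqueness for linear demands, but do not even guarantee existence for concave ones.

Sufficiency in (a) comes from concavity of the market maker's payoff, as in the existence theorem of \cite{CFMV}. The new parts are the converse and (b). The key to (b) is that, as imports rise, no firm's markup falls by more than the price does.

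\subsection{Firms that sell in several markets}

Return to linear demands. As in \cite{CFMV}, let firm $f$ choose a vector of sales $(q_{fm})\geq\bzero$ in a prescribed set of markets. Its cost is any convex, nondecreasing, continuously differentiable function of that vector. Let $n_m\geq1$ be the number of firms with access to market $m$. In $\Phi$, replace $q_f^2$ by $q_{fm}^2$ and subtract each firm's cost once.

\begin{proposition}\label{prop:multi}
For the class of all such economies with given slopes and access sets, Theorem~\ref{thm:reduction}, Theorem~\ref{thm:main}(a)--(c) and Theorem~\ref{thm:unbounded}(b) hold with $\gamma_m=n_m/(n_m+1)$.
\end{proposition}

\section{Conclusion}

We have determined, network by network, which market maker designs guarantee existence and which guarantee uniqueness. With linear demands the classification covers every design and every polyhedral network. It also identifies the largest set of designs on which the design problem of \cite{CBW} has a single outcome to optimize in every economy. With concave demands the safe region is smaller, and social welfare is the only standard design in it. Our results for concave demands assume a compact network and single-market firms, and we do not know the exact regions without those assumptions.

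\section{Proofs}\label{sec:proofs}

We begin with two lemmas. The first describes the firms' response to $\br$. The second supplies the counterexamples with linear demands. Write $\Psi(\br):=\max_{\bq\geq\bzero}\Phi(\bq,\br)$.

\begin{lemma}\label{lem:response}
\begin{enumerate}[(a)]
\item In a concave economy, the firms have a unique equilibrium $\hq(\br)$ for each $\br$. The outputs in market $m$ are continuous nonincreasing functions of $r_m$, and consumption there is strictly increasing in $r_m$.
\item In an economy in $\Ecal$, $\hq(\br)$ is the unique maximizer of $\Phi(\cdot,\br)$, and $\Psi$ is convex with gradient $-\hQ$. Moreover, $\hat Q_m(r_m)\to\infty$ as $r_m\to-\infty$, and
\begin{equation}\label{eq:slope}
0\leq\hat Q_m(x)-\hat Q_m(x')\leq\gamma_m(x'-x)\qquad\text{for }x<x'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\Fcal(m)$ and $d\in\Rset$, let $\phi_f(d)$ be the unique $q\geq0$ such that
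\begin{equation}\label{eq:foc}
|p_m'(d)|\,q+c_f'(q)\geq p_m(d),\qquad\text{with equality if }q>0.
\end{equation}
This function is continuous and nonincreasing. Each profit is concave in the firm's own output. So the outputs are mutual best responses exactly when $q_f=\phi_f(d_m)$ for all $f\in\Fcal(m)$ and $d_m-\sum_f\phi_f(d_m)=r_m$. The left side of the last equation is a continuous strictly increasing bijection of $\Rset$. This proves (a).

With linear demand, $\phi_f$ has Lipschitz constant $\beta_m/(\beta_m+\mu_f)$ and tends to $\infty$ as $d\to-\infty$. The limit in (b) follows. If $r_m$ rises by $\Delta r$, then $|\Delta Q|\leq\frac{\gamma_m}{1-\gamma_m}\Delta d$ and $\Delta r=\Delta d+|\Delta Q|$, which gives \eqref{eq:slope}. Since $\partial\Phi/\partial q_f=\partial\pi_f/\partial q_f$ and $\Phi$ is strictly concave in $\bq$, its unique maximizer is $\hq(\br)$. Finally, $\Psi$ is a maximum of affine functions and has the continuous subgradient $-\hQ$. Hence it is convex and differentiable with that gradient.
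\end{proof}

Thus $W(\br)=\ip{\bl}{\br}-\frac a2\|\br\|^2+s\Psi(\br)$, which justifies the formula for $\bG$. Adding a multiple of $(1/\beta_m)_m$ to $\bl$ or $\bG$ has no effect on $\Pcal'$, because $\bone^\top\br=0$. We ignore such multiples from now on.

\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item Let $\bg,\bR,\bl$ be vectors with $0<g_m\leq\gamma_m$, and with $\bl=\bzero$ if $\theta_M=0$. There is an economy in $\Ecal$ with quadratic costs, with this $\bl$, and with $\hQ(\br)=\bg(\bR-\br)^+$. If $\bg=\bgam$, then $c_f''\equiv\mu_f$.
\item Let $s\neq0$, and let $\br^0,\by$ be given. We can take $\bl=\bzero$ and choose $\bR$ with $R_m>r^0_m$ for all $m$, so that $\Pi(\hq(\br^0),\bx)=-\frac a2\|\bx-\by\|^2+\text{const}$ for $\bx\in\Pcal'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha_m=\Lambda+\beta_m\ell_m/\theta_M$, or $\alpha_m=\Lambda$ if $\theta_M=0$. For $f\in\Fcal(m)$ let
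\[
c_f(q)=(\alpha_m-\beta_mR_m)q+\tfrac12(\mu_f+t_m)q^2,
\]
where $t_m\geq0$ solves $\sum_f\beta_m/(\beta_m+\mu_f+t_m)=g_m/(1-g_m)$. For large $\Lambda$ this economy lies in $\Ecal$. By \eqref{eq:foc}, $Q_m=\frac{g_m}{1-g_m}(R_m-r_m-Q_m)^+$, which gives (a). For (b), choose $\bR$ so that $\hat Q_m(r_m^0)=\lambda/\beta_m-ay_m/s$, with $\lambda$ large enough to make these numbers positive. Then apply \eqref{eq:PiLin}.
\end{proof}

We call the economy in (b) \emph{calibrated at} $(\br^0,\by)$. We take $\bg=\bgam$ unless stated otherwise.

\subsection{Proof of Theorem~\ref{thm:reduction}.}

By \eqref{eq:PiLin}, the gradient of $\Pi(\hq(\br),\cdot)$ at $\br$ is $\bG(\br)$. So stationarity is the market maker's first-order condition. It is necessary, and it is sufficient when the payoff is concave, that is, when $a\geq0$. This proves (a).

Let $D(\bx,\br):=\Psi(\bx)-\Psi(\br)+\ip{\hQ(\br)}{\bx-\br}$, which is nonnegative by convexity. From \eqref{eq:PiLin},
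\begin{equation}\label{eq:key}
W(\bx)-W(\br)=\Pi(\hq(\br),\bx)-\Pi(\hq(\br),\br)+sD(\bx,\br).
\end{equation}
If $s\geq0$ and $\br$ maximizes $W$, then no deviation $\bx$ is profitable. If $s>0$, then $\hat\Pi(\cdot,\br)$ has the unique maximizer $\hq(\br)$ and the maximum value $W(\br)$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:unbounded}(b).}

\paragraph{Sufficiency.} On a compact network $W$ has a maximizer, and it is stationary. By Theorem~\ref{thm:reduction} it is an equilibrium if $a\geq0$ or $s\geq0$. This gives (a).

For $\bx,\br\in\Pcal'$, inequality \eqref{eq:slope} gives
\begin{equation}\label{eq:mono}
0\leq-\ip{\hQ(\bx)-\hQ(\br)}{\bx-\br}\leq\sum_m\beta_m\gamma_m(x_m-r_m)^2\leq\gamma_*\|\bx-\br\|^2 .
\end{equation}
Therefore
\[
\ip{\bG(\bx)-\bG(\br)}{\bx-\br}\leq-\big(a-\gamma_*\max\{s,0\}\big)\|\bx-\br\|^2 .
\]
If $a\geq\gamma_*\max\{s,0\}$, then $a\geq 0$ and $W$ is concave on $\Pcal'$. Equilibria, stationary points and maximizers of $W$ then coincide, which gives (b). If the inequality is strict, $W$ is strongly concave on $\Pcal'$. It then has exactly one maximizer, whether or not $\Pcal'$ is bounded. This gives (c) and Theorem~\ref{thm:unbounded}(b).

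\paragraph{The enclosing ball.} For compact $\Pcal'$, let $\by^*$ be the center of the smallest ball containing $\Pcal'$. It is a convex combination of distinct points $\bx^1,\dots,\bx^k\in\Pcal'$ at maximal distance from $\by^*$. Otherwise, a small move toward the convex hull of the farthest points would shrink the ball. Since $\Pcal'$ is not a single point, $k\geq2$.

\paragraph{Necessity in (a).} Let $a<0$ and $s<0$, and calibrate at $(\by^*,\by^*)$. Each $\bx^i$ is then a best response to $\hq(\by^*)$, while $\by^*$ is not. Suppose $\br$ is an equilibrium. Add the inequalities
\[
\Pi(\hq(\br),\br)\geq\Pi(\hq(\br),\bx^i),\qquad \Pi(\hq(\by^*),\bx^i)\geq\Pi(\hq(\by^*),\br)
\]
to get $-s\ip{\hQ(\br)-\hQ(\by^*)}{\br-\bx^i}\geq0$. Averaging over $i$ gives $\ip{\hQ(\br)-\hQ(\by^*)}{\br-\by^*}\geq0$. Each $\hat Q_m$ is nonincreasing, and is strictly decreasing near $y^*_m$. Hence $\br=\by^*$, a contradiction.

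\paragraph{Necessity in (b).} Let $s>0$. First suppose $0\leq a<\gamma_*s$. Take $\br^0$ in the relative interior of $\Pcal'$ and calibrate at $(\br^0,\br^0)$. Then $\bG(\br^0)\perp\Lcal$, so $\br^0$ is an equilibrium. For $\bv$ attaining \eqref{eq:gammastar} and small $\ve\neq0$,
\[
W(\br^0+\ve\bv)-W(\br^0)=\tfrac12\ve^2(\gamma_*s-a)\|\bv\|^2>0 .
\]
Next suppose $a<0$, and calibrate at $(\bx^1,\by^*)$. Both $\bx^1$ and $\bx^2$ are best responses to $\hq(\bx^1)$, so $\bx^1$ is an equilibrium. By \eqref{eq:key}, $W(\bx^2)-W(\bx^1)=sD(\bx^2,\bx^1)$. This is positive because $\Psi$ is strictly convex near $\bx^1$. In both cases we have an equilibrium that does not maximize $W$.

\paragraph{Necessity in (c) and in Theorem~\ref{thm:unbounded}(b).} Suppose $a\leq\gamma_*\max\{s,0\}$. Let $\br^0$ be in the relative interior of $\Pcal'$.
\begin{itemize}
\item \emph{$a=0$.} In Lemma~\ref{lem:test}(a) take $\bl=\bzero$ and $R_m<r^0_m$ for all $m$. Then $\bG=\bzero$ near $\br^0$, so there are infinitely many equilibria.
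\item \emph{$0<a\leq\gamma_*s$.} Calibrate at $(\br^0,\br^0)$ with $\bg=\tau\bgam$, where $\tau=a/(\gamma_*s)$. A vector $\bv$ attaining \eqref{eq:gammastar} satisfies $\bgam\bv-\gamma_*\bv\perp\Lcal$. For small $\ve$, it follows that
\[
\bG(\br^0+\ve\bv)=\bG(\br^0)+\ve s\tau(\bgam\bv-\gamma_*\bv)\perp\Lcal .
\]
So there is a segment of equilibria.
\item \emph{$a<0$ and $\Pcal'$ is unbounded.} The market maker has no best response.
\item \emph{$a<0$ and $\Pcal'$ is compact.} If $s<0$, use part (a). If $s>0$, the economy built for (b) has an equilibrium that does not maximize $W$, and a maximizer of $W$ is a second one. If $s=0$, then $\theta_M>0$ because $\vt$ is not a multiple of $(1,1,0)$. Taking $\bl=a\by^*$ makes both $\bx^1$ and $\bx^2$ equilibria.
\end{itemize}
We used $\bg\neq\bgam$ only for $0<a<\gamma_*s$. On a compact network, the economy built for (b) has two equilibria in that range as well. This proves the last sentence of Theorem~\ref{thm:main}. \qed

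\subsection{Proof of Theorem~\ref{thm:unbounded}(a).}

Write $\Pcal'=C+\Kcal$, where $C$ is a polytope. Recall that $\Psi(\br)=\Psi(\bzero)-\sum_m\beta_m\int_0^{r_m}\hat Q_m$. Lemma~\ref{lem:response}(b) has two consequences:
\begin{gather}
\Psi(\br)\leq\tfrac12\ip{\bgam\br^-}{\br^-}+O(1+\|\br\|),\label{eq:upper}\\
\Psi(\br)/\|\br\|\to\infty\quad\text{as }\|\br\|\to\infty\text{ with }\bone^\top\br=0.\label{eq:super}
\end{gather}
For \eqref{eq:super}, note that some coordinate of $\br$ tends to $-\infty$ in proportion to $\|\br\|$, while every summand of $\Psi$ is at least $-O(\|\br\|)$.

\paragraph{Sufficiency.} In case (i), $W(\br)\to-\infty$ as $\|\br\|\to\infty$ in $\Pcal'$. For $s>0$ this follows from \eqref{eq:upper}, since every limit of $\br/\|\br\|$ lies in $\Kcal$. For $s\leq0<a$ it follows from strong concavity, and for $s<0=a$ from \eqref{eq:super}. So $W$ has a maximizer, which is an equilibrium because $a\geq0$.

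In case (ii), $W$ is convex. By \eqref{eq:super}, the minimum $\widetilde W(\bx):=\min_{\bz\in\Kcal}W(\bx+\bz)$ is attained for each $\bx\in C$. The function $\widetilde W$ is upper semicontinuous, so it has a maximizer $\bx^*\in C$. Choose $\br\in\bx^*+\Kcal$ with $W(\br)=\widetilde W(\bx^*)$. Then $\bG(\br)\perp\Kcal$, and convexity gives
\[
W(\br)\geq\widetilde W(\bx)\geq W(\br)+\ip{\bG(\br)}{\bx-\br}\qquad\text{for all }\bx\in C.
\]
Hence $\br$ is stationary, and so is an equilibrium.

\paragraph{Necessity when $a<0$ or $a=s=0$.} If $a<0$, the market maker has no best response. If $a=s=0$, then $\theta_M>0$, and the same is true when we take $\bl\in\Kcal\setminus\{\bzero\}$.

\paragraph{Necessity when $a=0<s$ and $\Kcal$ is not a subspace.} By separation, there is a vector $\bu$ such that $\ip{\bu}{\cdot}$ is nonnegative and not identically zero on $\Kcal$. Choose $\bR^0$ with $\gamma_mR^0_m=\lambda/\beta_m-u_m>0$ for a large $\lambda$, and put $\bT(\bx):=\bgam(\bR^0-\bx)^+$. Then $\ip{\bT(\bzero)}{\bz}=-\ip{\bu}{\bz}$ for $\bz\in\Kcal$.

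For $j=1,2,\dots$, take the economy with $\bl=\bzero$ and $\bR=j\bR^0$, so that $\hQ(\br)=j\bT(\br/j)$. Suppose each of these has a stationary point $\br^j$, and let $\bx^j:=\br^j/j$. Then
\begin{equation}\label{eq:T}
\ip{\bT(\bx^j)}{\bz}\geq0\qquad\text{for all }\bz\in\Kcal.
\end{equation}
If $(\bx^j)$ were unbounded, a limit direction $\bv\in\Kcal\setminus\{\bzero\}$ would satisfy $\ip{\bgam\bv^-}{\bv}\geq0$. This is impossible since $\bv^-\neq\bzero$. So a subsequence converges to some $\bx\in\Kcal$, which also satisfies \eqref{eq:T}. In particular $\ip{\bT(\bx)-\bT(\bzero)}{\bx}\geq0$. Every term of this sum is nonpositive, so every term vanishes and $\bT(\bx)=\bT(\bzero)$. Now \eqref{eq:T} gives $\ip{\bu}{\cdot}\leq0$ on $\Kcal$, a contradiction.

\paragraph{Necessity when $0<a\leq\gamma_\infty s$.} Here $\theta_M>0$, so we may choose $\bl$ freely. Put $\bg:=\frac{a}{\gamma_\infty s}\bgam$ and
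\[
F(\bz):=s\ip{\bg\bz^-}{\bz^-}-a\|\bz\|^2 .
\]
Then $F\leq0$ on $\Kcal$, and $F$ vanishes at some nonzero point of $\Kcal$. Since $\nabla F$ is Lipschitz and $\Pcal'=C+\Kcal$, we also have $F(\br)\leq O(1+\|\br\|)$ on $\Pcal'$.

\emph{Step 1: a critical direction.} Write $\Pcal'=\{\br:\ip{\bA_i}{\br}\leq b_i\text{ for all }i\}$. The \emph{pattern} of $\bz\in\Kcal$ consists of the indices $i$ with $\ip{\bA_i}{\bz}<0$ and the markets $m$ with $z_m<0$. Among the unit vectors in $\Kcal$ where $F$ vanishes, choose $\bv$ with a minimal pattern. Put
\[
S:=\{m:v_m<0\},\qquad I:=\{i:\ip{\bA_i}{\bv}=0\},\qquad \bu:=\tfrac12\nabla F(\bv)=-a\bv-s\bg\bv^-,\qquad \bw:=\sum_{i\in I}\bA_i .
\]
Since $\bv$ maximizes $F$ over $\Kcal$, the vector $\bu$ is a nonnegative combination of the $\bA_i$ with $i\in I$. So $\bu$ and $\bw$ are orthogonal to $\bv$, and both $\ip{\bu}{\cdot}$ and $\ip{\bw}{\cdot}$ are bounded above on $\Pcal'$. Let $\br^0$ maximize $\ip{\bu}{\cdot}$ over $\Pcal'$, and set
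\[
N:=1-\ip{\bu}{\br^0}+\max_{\br\in\Pcal'}\ip{\bw}{\br-\br^0}.
\]

\emph{Step 2: the economies.} For an integer $j\geq1$, let $g^j_m:=g_m$ on $S$ and $g_m^j:=g_m/j$ off $S$. For each real $t\geq j$, Lemma~\ref{lem:test}(a) gives an economy with
\[
\bG(\br)=N\bv+j\bw+t\bu-a\br-s\bg^j\br^- .
\]
Let $\Sigma_j$ be the set of points that are stationary for at least one $t\geq j$. It suffices to show that some $\Sigma_j$ is empty. Suppose not, and choose $\br^j\in\Sigma_j$ with $\|\br^j\|\leq\inf_{\br\in\Sigma_j}\|\br\|+\frac12$.

\emph{Step 3: two estimates.} Write $\br=\br^j$. The implied constants below do not depend on $j$ or $t$. Test stationarity against $\br+\bv$, and use $r_m^-\geq-r_m$ on $S$:
\[
0\geq\ip{\bG(\br)}{\bv}\geq N+\ip{\bu}{\br}-O(\|\br\|/j).
\]
By the choice of $N$, this gives
\begin{equation}\label{eq:est1}
j\ip{\bu+\bw}{\br-\br^0}\leq-j+O(\|\br\|).
\end{equation}
Next test stationarity against $\br^0$, and use $t\geq j$ and $\ip{\bu}{\br-\br^0}\leq0$:
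\begin{equation}\label{eq:est2}
0\leq j\ip{\bu+\bw}{\br-\br^0}+F^j(\br)+O(1+\|\br\|).
\end{equation}
Here $F^j$ is $F$ with $\bg^j$ in place of $\bg$, so $F^j(\br)\leq F(\br)\leq O(1+\|\br\|)$. Together, \eqref{eq:est1} and \eqref{eq:est2} give
\[
j\leq F^j(\br)+O(1+\|\br\|)\leq O(1+\|\br\|).
\]
Hence $\|\br^j\|\to\infty$. Pass to a subsequence along which $\br^j/\|\br^j\|\to\bz\in\Kcal$. Dividing the first inequality in the last display by $\|\br\|^2$ gives
\[
F_S(\bz):=s\sum_{m\in S}\beta_mg_m(z_m^-)^2-a\|\bz\|^2\geq0 .
\]
Dividing \eqref{eq:est2} by $j\|\br\|$ gives $\ip{\bu+\bw}{\bz}\geq0$. Therefore $\ip{\bA_i}{\bz}=0$ for all $i\in I$, and so $\ip{\bu}{\bz}=0$.

\emph{Step 4: $\bz=\bv$.} On $\Kcal$ we have $F_S\leq F\leq0$. So any point of $\Kcal$ with $F_S\geq0$ is a zero of $F$ and is nonnegative off $S$. This applies to $\bz$. In particular, $\bz$ has a negative coordinate in $S$.

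Let $\by:=\bv-\lambda\bz$, where $\lambda$ is the largest number for which $\by\in\Kcal$ and $\by\leq0$ on $S$. Then $0<\lambda<\infty$, and one of the strict inequalities in the pattern of $\bv$ is tight at $\by$. Consider the quadratic form $H(\bx):=s\sum_{m\in S}\beta_mg_mx_m^2-a\|\bx\|^2$. It satisfies $H\geq F_S$, $H(\bv)=0$ and $\nabla H(\bv)=2\bu$. Thus
\[
F_S(\by)=H(\by)=H(\bv)-2\lambda\ip{\bu}{\bz}+\lambda^2H(\bz)\geq0 .
\]
So $\by$ is a zero of $F$ in $\Kcal$ and is nonnegative off $S$. Its pattern is a proper subset of the pattern of $\bv$. Minimality forces $\by=\bzero$, and hence $\bz=\bv$.

\emph{Step 5: a smaller stationary point.} For large $j$, the constraints outside $I$ are slack at both $\br^j$ and $\br^j-\bv$. The constraints in $I$ take the same values at the two points. So $\br^j-\bv\in\Pcal'$, and the two points have the same normal cone. Wherever $v_m\neq0$, both points have the sign of $v_m$. Replacing $\br^j$ by $\br^j-\bv$ therefore changes $\bG$ by exactly $-\bu$, and replacing $t$ by $t+1$ cancels this change. Thus $\br^j-\bv\in\Sigma_j$. But $\|\br^j-\bv\|=\|\br^j\|-1+o(1)$, which contradicts the choice of $\br^j$. \qed

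\subsection{Proof of Proposition~\ref{prop:formulas}.}

The vector $(1,-1,0,\dots,0)$ shows that $\gamma_*=\gamma_1$ if $\gamma_1=\gamma_2$, and that $\gamma_*>\gamma_2$ otherwise. In the latter case $\gamma_*<\gamma_1$, since no nonzero $\bv\in\Lcal$ is supported on one market. A maximizer in \eqref{eq:gammastar} satisfies $\beta_m(\gamma_*-\gamma_m)v_m=\lambda$ for all $m$, and $\lambda\neq0$. Summing the $v_m$ gives the stated equation, a standard secular equation \cite{Golub}. Its left side is strictly decreasing on $(\gamma_2,\gamma_1)$.

For the second formula, let $\bone^\top\bv=0$ and $S=\{m:v_m<0\}\neq\varnothing$. By Cauchy--Schwarz,
\[
\sum_{k\notin S}\beta_kv_k^2\geq\frac{\big(\sum_{m\in S}v_m\big)^2}{\sum_{k\notin S}\beta_k^{-1}}\geq\sum_{m\in S}\frac{v_m^2}{\sum_{k\neq m}\beta_k^{-1}} .
\]
Hence $\|\bv\|^2\geq\sum_{m\in S}\beta_mv_m^2/(1-\sigma_m)$, which gives $\gamma_\infty\leq\max_m\gamma_m(1-\sigma_m)$. The value $\gamma_m(1-\sigma_m)$ is attained by $v_m=\sigma_m-1$ and $v_k=\sigma_k$ for $k\neq m$. \qed

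\subsection{Proof of Proposition~\ref{prop:hard}.}

The NP-complete problem \textsc{Partition} \cite{Karp} asks whether positive integers $\nu_1,\dots,\nu_n$, with $n\geq2$, admit signs that make their sum zero. In this proof, $\bx\cdot\by$ and $|\bx|$ are Euclidean. Let
\[
X:=\Big\{\bx=(x_0,\dots,x_n):\ 0\leq x_0\leq1,\ \ |x_i|\leq x_0\ \ (i\geq1),\ \ \sum_{i\geq1}\nu_ix_i=0\Big\}.
\]
On $X$ we have $|\bx|^2\leq(n+1)x_0$. Equality holds at a nonzero point exactly when $x_0=1$ and $(x_1,\dots,x_n)$ is a solution. A nonzero vertex of $X$ has $x_0=1$ and at most one coordinate $x_i\notin\{\pm1\}$, which is then a multiple of $1/\nu_i$. So if there is no solution, then $\max_X|\bx|^2\leq n+1-1/\max_i\nu_i$.

Create markets $i$ and $i'$ for $0\leq i\leq n$, with unit slopes. The network is $r_i=-r_{i'}=x_i$ with $\bx\in X$. Apply Lemma~\ref{lem:test}(a) with $\mu_f=0$, $g_m=g:=k/(k+1)$ and $\bl=\bzero$. Take all $R_m\geq1$, with $R_i=R_{i'}$ for $i\geq1$. By \eqref{eq:PiLin}, $\bx$ is an equilibrium exactly when it maximizes
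\[
U_{\bx}(\by):=sg\,\bx\cdot\by-\tfrac a2|\by|^2-\kappa y_0
\]
over $\by\in X$. Here $\kappa:=sg(R_0-R_{0'})/2$ can be given any rational value.

(a) Two equilibria satisfy $sg|\bx-\bx'|^2\geq0$, so there is at most one. The game is invariant under negating $x_1,\dots,x_n$, so an equilibrium has the form $(x_0,0,\dots,0)$. It is also a vertex of $X$, because $U_{\bx}$ is strictly convex. Hence it must be $\bzero$. Now $\bzero$ is an equilibrium exactly when $\frac{|a|}2\max_X|\by|^2\leq\kappa$. With $\kappa=\frac{|a|}2(n+1-1/\max_i\nu_i)$, an equilibrium exists if and only if there is no solution.

(b) Put $h:=sg-a$ if $a\geq0$ and $h:=sg-a/2$ if $a<0$. Then $h>0$. Take $\kappa=h(n+1)$. We have $U_{\bzero}\leq0$ on $X$, so $\bzero$ is an equilibrium. Any equilibrium $\bx$ satisfies $h|\bx|^2\geq\kappa x_0$. For $a\geq0$ this is the first-order condition in the direction $-\bx$, and for $a<0$ it says $U_{\bx}(\bx)\geq U_{\bx}(\bzero)$. So a nonzero equilibrium is a solution.

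Conversely, let $\bx$ be a solution with $x_0=1$. Then $\bx\cdot\by\leq(n+1)y_0$ on $X$, with equality at $\by=\bx$. For $a\geq0$ this is the first-order condition for $\bx$ to maximize the concave function $U_{\bx}$. For $a<0$,
\[
U_{\bx}(\by)=sg\big(\bx\cdot\by-(n+1)y_0\big)+\tfrac{|a|}2\big(|\by|^2-(n+1)y_0\big)\leq0=U_{\bx}(\bx).
\]
So the equilibrium is unique if and only if there is no solution. \qed

\subsection{Proof of Theorem~\ref{thm:concave}.}

\paragraph{Sufficiency.} Let $\theta_P\geq\theta_M\geq\theta_C$, so that $a\geq0$. Differentiating \eqref{eq:Pi} gives
\begin{equation}\label{eq:marginal}
\frac{\partial\Pi}{\partial r_m}=a\,p_m(d_m)+(\theta_M-\theta_C)\big[d_mp_m'(d_m)-p_m(d_m)\big]+(\theta_P-\theta_M)\,Q_m\,p_m'(d_m).
\end{equation}
The bracket has derivative $d_mp_m''(d_m)\leq0$. So for fixed $\bq$ all three terms are nonincreasing in $r_m$, and $\Pi$ is concave in $\br$. Let $\omega_m(r_m)$ be the value of \eqref{eq:marginal} at $\bq=\hq(\br)$. Then $\br$ is an equilibrium exactly when
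\begin{equation}\label{eq:VI}
\sum_m\omega_m(r_m)(x_m-r_m)\leq0\qquad\text{for all }\bx\in\Pcal'.
\end{equation}
A maximizer of $\sum_m\int_0^{r_m}\omega_m$ over $\Pcal'$ satisfies \eqref{eq:VI}. This proves existence.

For uniqueness, note that \eqref{eq:foc} gives $-\hat q_f\,p_m'(d_m)=\big(p_m(d_m)-c_f'(\hat q_f)\big)^+$. Let $r_m$ increase. By Lemma~\ref{lem:response}(a), the price falls by some $\Delta>0$, and $c_f'(\hat q_f)$ does not rise. So each of the $n_m$ markups $(p_m-c_f')^+$ falls by at most $\Delta$. By \eqref{eq:marginal}, $\omega_m$ falls by at least
\[
a\Delta-n_m(\theta_P-\theta_M)\Delta=h_m\Delta .
\]
Two equilibria $\br,\br'$ satisfy $\sum_m(\omega_m(r_m)-\omega_m(r_m'))(r_m-r_m')\geq0$ by \eqref{eq:VI}. Under the conditions of (b), each term is nonpositive, and it is negative if $h_m>0$ and $r_m\neq r_m'$. So $\br-\br'\in\Lcal$ is supported on $\{m:h_m=0\}$, and therefore $\br=\br'$.

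\paragraph{Necessity in (b), given (a).} By (a) we may assume $\theta_P\geq\theta_M\geq\theta_C$. With $\mu_f=0$ we have $h_m=(n_m+1)(a-s\gamma_m)$. If either remaining condition fails, there are slopes $\beta_m>0$ and a nonzero $\bv\in\Lcal$ with $\sum_m\beta_m(a-s\gamma_m)v_m^2\leq0$. (If $h_m<0$ for some $m\in\Tcal$, take that $\beta_m$ large.) Then $a\leq\gamma_*s$, and Theorem~\ref{thm:main}(c) gives a counterexample with linear demands.

\paragraph{Necessity in (a): kinked economies.} A \emph{kinked economy} has demands $p_m(d)=\alpha_m-K_m(d-\delta_m)^+$, with $\alpha_m,\delta_m>0$ and $K_m\geq0$. Each firm has zero cost and is confined to an interval $[0,\bar q_f]$. We claim that if a kinked economy has no equilibrium, then some concave economy has none.

To see this, smooth $p_m$ with a mollifier of width $1/j<\delta_m$, subtract $d/j$, and use the costs $j((q-\bar q_f)^+)^3$. These are concave economies, and their demands converge locally uniformly. Suppose each has an equilibrium. Equilibrium profits are nonnegative and prices are uniformly bounded above. So the outputs are bounded, and their limit points lie in $[0,\bar q_f]$. Passing to the limit along a subsequence in the equilibrium inequalities gives an equilibrium of the kinked economy. This proves the claim.

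In a kinked economy, put $e_m:=(d_m-\delta_m)^+$. Up to terms independent of $\br$, \eqref{eq:Pi} equals
\begin{equation}\label{eq:kink}
\sum_m\Big(\theta_M\alpha_mr_m+K_me_m\Big[(\theta_C-\theta_M)\delta_m+(\theta_M-\theta_P)Q_m-\frac a2e_m\Big]\Big).
\end{equation}
Below, every $K_m$ and $\bar q_f$ that is not specified is zero. For $m\in\Tcal$, the coordinate $r_m$ ranges over an interval $[\underline r_m,\bar r_m]$ with $\underline r_m<0<\bar r_m$. Off $\Tcal$ it is zero. If $\theta_P\geq\theta_M\geq\theta_C$ fails, one of the following two cases holds.

\paragraph{When $\theta_C>\theta_M$.} No $\br\in\Pcal'$ has $r_k=\bar r_k$ for all $k\in\Tcal$, since $\bone^\top\br=0$. Let $S\subseteq\Tcal$ be a minimal set with this property, and fix $m\in S$. The set
\[
X:=\{\br\in\Pcal':r_k=\bar r_k\text{ for all }k\in S\setminus\{m\}\}
\]
is nonempty and compact. So there is $\eta>0$ with $r_m\leq\bar r_m-\eta$ on $X$.

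Take all intercepts equal to $1$, and let $\ve\in(0,\eta]$ be small. For $k\in S\setminus\{m\}$, set $K_k=1$ and $\delta_k=\bar r_k-\ve$. The contribution of such a market to \eqref{eq:kink} is strictly increasing in $e_k\in[0,\ve]$. So their total contribution $B(\br)\geq0$ is maximized exactly on $X$. In market $m$, set $\delta_m=\bar r_m+\ve$ and give one firm the capacity $2\ve$. Then $e_m\leq\ve$, and for small $\ve$ the bracket in \eqref{eq:kink} for market $m$ is at least some $\rho>0$. Choose $K_m$ with $K_m\ve>1$ and $K_m\ve\rho>\max B$.

The firm's revenue increases up to the output $\delta_m-r_m\geq\ve$ and decreases beyond it. In an equilibrium it therefore produces $\min\{2\ve,\delta_m-r_m\}$. Then $e_m=0$ and the market maker earns $B(\br)$. A deviation to $X$ earns at least $\max B$, so $\br\in X$. Hence $\delta_m-r_m\geq2\ve$, and the firm produces $2\ve$. A deviation to a point with $r_m=\bar r_m$ now makes $e_m=\ve$ and earns at least $K_m\ve\rho>\max B$. So there is no equilibrium.

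\paragraph{When $\theta_M\geq\theta_C$ and $\theta_M>\theta_P$.} Here $\theta_M>0$ and $a>0$. Fix $m\in\Tcal$, and choose $\delta_m>0$ so small that
\[
\rho:=(\theta_C-\theta_M)\delta_m+(\theta_M-\theta_P)(\delta_m-\underline r_m)>0 .
\]
Set $\alpha_m=1$ and $\alpha_k=3$ for $k\neq m$. Choose $K_m>2\theta_M/\rho$, and give one firm in market $m$ the capacity $\delta_m-\underline r_m$. Call its output $q$. The payoff \eqref{eq:kink} depends on $\br$ only through $r_m$. Its slope in $r_m$ is $-2\theta_M$ below the kink. Above the kink the slope is
\begin{equation}\label{eq:kinkslope}
-2\theta_M+K_m\big[(\theta_C-\theta_M)\delta_m+(\theta_M-\theta_P)q-ae_m\big].
\end{equation}

Consider an equilibrium. If $e_m>0$, the firm's first-order condition gives $K_mq\leq1$, so \eqref{eq:kinkslope} is at most $-\theta_M$. If $e_m=0$, the left derivative in $r_m$ is $-2\theta_M$. In either case lowering $r_m$ is profitable, so $r_m=\underline r_m$. The price is then $1$ at every feasible output, so $q=\delta_m-\underline r_m$. By \eqref{eq:kinkslope}, the right derivative in $r_m$ is $-2\theta_M+K_m\rho>0$. Raising $r_m$ is profitable, so there is no equilibrium. \qed

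\subsection{Proof of Proposition~\ref{prop:multi}.}

For fixed $\br$, the function $\Phi$ is a differentiable, strongly concave exact potential for the firms. Their unique equilibrium $\hq(\br)$ is therefore its maximizer. Add the first-order conditions at two points $\br$ and $\br+\Delta\br$, and use convexity of the costs:
\[
-\ip{\Delta\hQ}{\Delta\br}\geq\sum_m\beta_m\Big((\Delta\hat Q_m)^2+\sum_f(\Delta\hat q_{fm})^2\Big)\geq\sum_m\frac{\beta_m}{\gamma_m}(\Delta\hat Q_m)^2 .
\]
By Cauchy--Schwarz, $\hQ$ is Lipschitz and satisfies \eqref{eq:mono}. As in Lemma~\ref{lem:response}, $\Psi$ is convex with gradient $-\hQ$. The proofs of Theorem~\ref{thm:reduction} and of sufficiency in Theorems~\ref{thm:main} and~\ref{thm:unbounded}(b) use only these facts and \eqref{eq:PiLin}. For necessity, take costs that are separable across markets. Each firm then acts as a collection of independent single-market firms, and the earlier counterexamples apply with $\mu_f=0$. \qed

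\end{document}
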